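\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{tht}{Theorem}[section]
\newtheorem{thl}[tht]{Lemma}
\newtheorem{thp}[tht]{Proposition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\sq}{{\textstyle\sum^2}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Artin's Theorem for Enveloping Algebras\\ with One Degree of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ belong to a class of real Lie algebras containing $\mathfrak{sl}_2(\dR)$, the three-dimensional Heisenberg algebra and the Euclidean and Poincar\'e algebras of the plane. If an element $c$ of the enveloping algebra is nonnegative in all unitary representations of the simply connected group, then $s^*cs$ is a sum of hermitean squares for some $s\ne0$. Neither ellipticity nor strict positivity is assumed. This follows from a solution of Hilbert's 17th problem for ordinary differential operators with arbitrarily many parameters.
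\end{abstract}
{\small AMS subject classification: Primary: 14 P 10, 17 B 35. Secondary: 16 K 40, 16 W 10}

\section{Introduction}

By Artin's solution of Hilbert's 17th problem, a nonnegative real polynomial becomes a sum of squares when it is multiplied by a suitable nonzero square. Schm\"udgen \cite{S1}, \cite{S2} began the search for such results in Weyl algebras and enveloping algebras.

Let $\cE(\g)$ be the complex enveloping algebra of a real Lie algebra $\g$, with $x^*=-x$ for $x\in\g$. Let $\cE(\g)_+$ consist of the hermitean elements $c$ such that $dU(c)\ge0$ for all unitary representations $U$ of the associated simply connected group. We write $\sq(A)$ for the finite sums of elements $z^*z$ of a $*$-algebra $A$. By \cite{S2}, $s^*cs\in\sq(\cE(\g))$ for some $s\neq0$ if $c$ is elliptic, has degree divisible by four, and $c-\varepsilon\in\cE(\g)_+$ for some $\varepsilon>0$. The later variants in \cite{S4}, \cite{N} also need a form of ellipticity and of strict positivity. The analogue of Artin's theorem, where $c$ is only nonnegative, is discussed in \cite[4.1]{S3} and is among the open problems of \cite{SS}. Such analogues are known for free algebras \cite{He} and free skew fields \cite{V}. We know of no published case of a non-abelian finite dimensional Lie algebra.

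Our main results are the following two theorems.

\begin{tht}\label{T1}
Let $\g$ be the direct sum of an abelian Lie algebra and one of:\\
(a) $\mathfrak{sl}_2(\dR)$;\\
(b) a semidirect product $\dR\ltimes_A\dR^n$, where the real matrix $A$ is nilpotent, or is diagonalizable over $\dC$ with spectrum contained in $\dZ$ or in $\im\dZ$;\\
(c) the elliptic or hyperbolic four-dimensional oscillator algebra, the free 2-step nilpotent algebra on three generators, or the free 3-step nilpotent algebra on two generators.\\
Then for every $c\in\cE(\g)_+$ there is a nonzero $s\in\cE(\g)$ with $s^*cs\in\sq(\cE(\g))$.
\end{tht}

The list contains every unimodular Lie algebra of dimension three except $\mathfrak{su}(2)$. By the classification in \cite{ACL}, it also contains every nilpotent Lie algebra whose coadjoint orbits have dimension at most two.

Let $\cW$ be the Weyl algebra with hermitean generators $x$ and $p=-\im\,d/dx$, and let $y=(y_1,\dots,y_n)$ be central hermitean variables.

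\begin{tht}\label{T2}
Let $c=c^*\in\cW[y]$ and $f_1,\dots,f_r\in\dR[y]$. Suppose that $c(\lambda)\ge0$ on $C_c^\infty(\dR)$ for all $\lambda\in\dR^n$ with $f_1(\lambda),\dots,f_r(\lambda)\ge0$. Then there are $0\ne s\in\cW[y]$ and $\sigma_J\in\sq(\cW[y])$ such that
$$s^*cs=\sum_{J\subseteq\{1,\dots,r\}}\sigma_J\prod_{j\in J}f_j .$$
\end{tht}

Theorem \ref{T2} contains Artin's theorem. By a partial Fourier transform, it applies to all nonnegative partial differential operators whose coefficients are polynomials in one variable. We do not settle the problem for $\mathfrak{su}(2)$ or for general elements of the higher Weyl algebras. Nor do we impose on $s$ the kernel conditions considered in \cite{S3}.

As in \cite{S1}, \cite{S2}, the proof rests on the representations of an auxiliary $*$-algebra of bounded elements. Here it consists of \emph{all} bounded elements of the skew field of fractions. We show that its irreducible representations are one-dimensional and come from places. Holland \cite{Ho} constructed such places from a given Baer ordering, but in our situation no ordering is given.

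Section \ref{S2} states a general theorem over function fields. In Section \ref{S3} we solve a linear differential inequality in such a field. It yields a boundedness criterion in Section \ref{S4}, from which Section \ref{S5} obtains the representations. The proofs are completed in Section \ref{S6}.

An inequality $z\le z'$ in a $*$-algebra $A$ means that $z'-z\in\sq(A)$. In a real field it can be checked at each ordering. We use without comment the compactness of the space of orderings, Tarski's principle and the Baer--Krull theorem \cite{BCR}.

\section{Differential Operators and Valuations}\label{S2}

Throughout, $k$ is a field of finite transcendence degree over $\dR$, and $K$ is a formally real finite extension of $k(x)$. Put $f'=\delta f=df/dx$. Let $P=K(\im)[p]$ with the relation $pf-fp=-\im f'$, and let $D$ be its skew field of fractions. The involution fixes $K$ and $p$. Let $k^a\subseteq K^a$ be algebraic closures and $D^a$ the skew field of $K^a[p]$. The group ${\rm Gal}(K^a/K)$ acts on $D^a$ and fixes $p$. Those elements which move $\im$ act as anti-automorphisms extending the involution.

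\subsection{Nonnegative operators}
An \emph{operator} over a real closed field $R\supseteq\dR$ is an expression $c=\sum c_j(x)p^j$ with continuous semialgebraic functions $c_j:I\to R(\im)$ on an open interval $I$. For $R=\dR$ it is called \emph{nonnegative} if $c\ge0$ on $C_c^\infty(I)$. For general $R$ we require that $c$ lie in the extension to $R$ of a semialgebraic family of nonnegative operators over $\dR$. This notion has the following properties.

\smallskip\noindent
(N1) Nonnegativity is preserved if we shrink $I$, enlarge $R$, replace $c$ by $aca$, or rewrite $c$ in a new canonical pair
\begin{equation}\label{can}
s=s(x),\qquad q=\tfrac12\big(s'^{-1}(p-r)+(p-r)s'^{-1}\big).
\end{equation}
Here $a,r,s$ are Nash functions and $s'$ has no zeros.

\smallskip\noindent
(N2) If $c$ and $-c$ are nonnegative, then $c=0$. Let $\Phi$ be a polynomial. If $\Phi(p)$ is nonnegative on $R$, or $\Phi(xp+px)$ is nonnegative on $(0,\infty)$, then $\Phi\ge0$ on $R$.

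\smallskip\noindent
(N3) Let $c$ be nonnegative over $R$, and let $c_0$ be an operator on an interval $I_0$ over a real closed field $R_0$, where $\dR\subseteq R_0\subseteq R$. Suppose that on the extension to $R$ of each closed bounded interval $J\subseteq I_0$ the coefficients of $c-c_0$ are defined and are infinitesimal relative to $R_0$. Then $c_0$ is nonnegative.

\smallskip
The first two properties are clear over $\dR$ and follow by transfer. For (N3), let $Z$ be a nonnegative family containing $c$. In any real family whose extension contains $c_0$, take those members which on each compact subinterval are uniform limits of members of $Z$. They form a semialgebraic family of nonnegative operators. Its extension contains $c_0$, because for given $J$ and $\varepsilon$ the existence of an approximating member of $Z$ descends from $R$ to $R_0$.

Let $\alpha$ be an ordering of $K$, and let $R\subseteq R_\alpha$ be the real closures of $k$ and $K$. Each element of $R_\alpha$ is the value at $x$ of a Nash function on an interval over $R$ whose extension contains $x$. We call $c=c^*\in P$ \emph{nonnegative at $\alpha$} if it defines a nonnegative operator on some interval of this kind.

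\begin{tht}\label{T3}
If $c=c^*\in P$ is nonnegative at all orderings of $K$, then $c\in\sq(D)$.
\end{tht}

\subsection{Valuations}
A \emph{valuation} is a real-valued ultrametric absolute value which is trivial on $\dR$. It is nontrivial unless we say otherwise. Residues are marked by a tilde, and $f\sim g$ means $|f-g|<|f|$. A valuation of a field is \emph{real} if the residue field is formally real. A \emph{prime} is a valuation of $K$ which is trivial on $k$. Each ordering $\alpha$ of $K$ is compatible with a real valuation $v_\alpha$, namely the rank one coarsening of its natural valuation.

An inequality in $K$ holds \emph{near} a real valuation $v$ if there is a nonzero $y\in\sq(K)$ with $|y|_v<1$ such that the inequality holds at all orderings where $y\le1$. For instance, $f\sim\sigma\in\sq(K)$ implies $f\ge0$ near $v$.

For a real valuation $v_0$ of $k$, let $Y(v_0)$ be the compact set of orderings of $K$ which are compatible with $v_0$ on $k$. If $\alpha\in Y(v_0)$, then $v_\alpha$ is a prime or can be normalized to extend $v_0$. By compactness:

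\smallskip\noindent
(Y) An inequality which holds on $Y(v_0)$ holds wherever $\eta^2\le1$, for some $\eta\in k$ with $|\eta|_{v_0}<1$.

\smallskip
Given a possibly trivial valuation of $K$, extend it to $K^a$ and put
$$d(f)=\inf\{|f-a|:a\in k^a\},\qquad \rho=1/d(x)\in(0,\infty].$$

\begin{thl}\label{Lrho}
The supremum of $|f'/f|$ is $\rho$, both on $k[x]$ and on $K^a$. If $\rho<\infty$, then $|f'|=\rho\,d(f)$ for $f\in K^a$.
\end{thl}
\pf A bound $|f'|\le C|f|$ passes to algebraic extensions. Indeed, the residue characteristic is zero, so a finite extension of the completion is built from an unramified extension and totally ramified radical extensions. Each step has an orthogonal basis of powers of an element $u$ with $|u'|\le C|u|$. On $k^a(x)$ the best constant is $\rho$, by factorization. This proves the first assertion. Applied to $f-a$, it gives $|df/dx|\le d(f)/d(x)$. Now exchange $f$ and $x$. \qed

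We distinguish three types.\\
(A) Some unit $s\in K$ has a residue which is transcendental over $\tilde k$.\\
(B) Some $s\in K$ has a value outside $|k^a|$. All primes are of this type.\\
(C) Neither holds.\\
In types (A) and (B) we have $d(s)=|s|$, so $\rho=|s'/s|<\infty$. In type (B), $|f|\le1$ implies $d(f)<1$ and hence $|f'|<\rho$. In type (C) we have $d(f)<|f|$ for all $f\ne0$. Hence $|f'|<\rho|f|$, and $|x-a|>1/\rho$ for $a\in k^a$.

Suppose $\rho<\infty$, and let $\Omega$ be the completion of $K^a$. For $r\in\Omega$ and $\beta\ge\rho$, the Gauss norm
$$\Big|\sum a_j(p-r)^j\Big|_{r,\beta}=\max|a_j|\beta^j$$
is multiplicative on $\Omega[p]$ (see \cite[6.4]{Ke}), so it extends to fractions. We put
$$\|z\|=\sup\{|z|_{r,\rho}:r\in\Omega\}.$$
For $L=\sum c_l\delta^l$ we write $|L|=\max|c_l|\rho^l$.

\section{A Linear Differential Inequality}\label{S3}

In this section $L=\sum_{l=0}^nc_l\delta^l\in K[\delta]$, with $c_n\ne0$, acts on $K$.

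\begin{thp}\label{P1}
(i) For each nonzero $h\in\sq(K)$ there is an $f\in K$ with $Lf\ge h$. If $Lf_1\ge h$ near a real prime $v_1$, we can also achieve $|f|_{v_1}\le|f_1|_{v_1}$.\\
(ii) Let $H\in K$ satisfy $H\le0$ near a real valuation $v$, and let $\varepsilon>0$. Then there is an $f\in K$ with $Lf\ge0$, $Lf\ge H$ and $|f^{(j)}|_v^2<\varepsilon|Lf|_v$ for $0\le j\le n$.
\end{thp}

We assume that (i) is known when the field of constants has smaller transcendence degree. The first lemma provides local solutions.

\begin{thl}\label{Lloc}
Let $v$ be a real valuation of $K$.\\
(i) In type (B), for all but at most $n$ integers $N$ there is an $f\in K$ with $Lf\sim s^{2N}$ and $|L||f|=|s|^{2N}$.\\
(ii) If $v$ is not a prime, there is an $f\in K$ with $Lf-1\sim\sigma\in\sq(K)$. If $\rho<\infty$, we can achieve $|L||f|\le\gamma$ for any given $\gamma>1$. If $\rho=\infty$, we can make $|f^{(j)}|$ arbitrarily small for all $j<n$.
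\end{thl}
\pf In types (A) and (B) choose $e\in K$ with $|e||L|=1$, and write $L\circ e=\sum m_l(s\,d/ds)^l$. Then $\max|m_l|=1$.

In type (B), $u=\sum m_l(2N)^l$ is a unit for all but at most $n$ integers $N$, and $f=eu^{-1}s^{2N}$ proves (i). If $v$ is not a prime, the value group is dense. We can then choose $|s|>1$ as close to $1$ as we like and $1\le N\le n+1$, which gives (ii).

In type (A), the induction hypothesis gives $\tilde u\in\tilde K$ with $\widetilde{L\circ e}\,(\tilde u)\ge2$. Take $f=eu$.

In type (C), let $\rho_0<\rho$ be so large that a single index $l$ maximizes $|c_l|\beta^l$ for all $\beta\in(\rho_0,\rho)$, and that $|c_l^{(j)}|\le\rho_0^j|c_l|$ for $j\le n$. Let $\psi\in k[x]$ be of least degree such that $\beta:=|\psi'/\psi|>\rho_0$. Then $|\psi^{(j+1)}|\le\rho_0^j|\psi'|$. For $f=2(l!c_l)^{-1}(\psi/\psi')^l$, Leibniz' rule gives
$$f^{(j)}=f\cdot(\psi'/\psi)^j\big(l(l-1)\cdots(l-j+1)+\eta_j\big),\qquad|\eta_j|<1,\quad j\le n.$$
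Hence $Lf\sim2$. If $\rho<\infty$, then $|L||f|=(\rho/\beta)^l$. If $\rho=\infty$, then $l=n$ and $|f^{(j)}|\le|c_n|^{-1}\beta^{j-n}$. Let $\rho_0\to\rho$. \qed

The next lemma allows us to cut off solutions. Fix $f\in K$ and $0\ne h\in\sq(K)$. Call a nonconstant $y\in\sq(K)$ \emph{adapted} to $v$ if $|y|_v<1$ and $y$ has a pole at each prime other than $v$ where $dx$, or a nonzero element among $f,h,c_0,\dots,c_n$, has a zero or a pole. Any $y\in\sq(K)$ with $|y|_v<1$ becomes adapted when a suitable square is added. Finitely many further poles different from $v$ may be prescribed.

\begin{thl}\label{Lcut}
Let $v_0$ be a real valuation of $k$ and $t\in k$ a square with $0<|t|_{v_0}<1$. Let $v$ be a real prime or a real extension of $v_0$, and let $y$ be adapted to $v$. Then there is an element $w=y^at^{-b}$, with integers $a,b\ge1$ and $|w|_v<1$, which has the following property. For large even $N$ there are $b_N\in K$ and $\epsilon_N\in\sq(k)$ such that $|\epsilon_N|_{v_0}\to0$ and, with $F_N=(1+w^N)^{-1}$,
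\begin{equation}\label{cut}
Lb_N\pm\big(L(F_Nf)-F_NLf\big)\ge-\epsilon_Nh .
\end{equation}
Moreover, $b_N$ and each of its derivatives tend to zero at every valuation with $|w|\ne1$.
\end{thl}
\pf Put $\theta=y\,d/dy$. Since $K[\delta]/LK[\delta]$ has finite right dimension over $k(y)$, there is a nonzero $L_1\in K[\delta]$ such that $LL_1=\sum_jy^j\Phi_j(\theta)$, with polynomials $\Phi_j$ over $k$. Let $|\Phi_j|$ be the largest $v_0$-value of a coefficient. For $\varsigma$ in some open subinterval of $(|y|_v,1)$, a single index $j=e$ maximizes $|\Phi_j|\varsigma^j$. After scaling $L_1$ we have $|\Phi_e|=1$. Put
$$M=y^{-2e}LL_1y^e=\sum_{l=0}^{\nu}m_l\theta^l,\qquad m_l\in k[y,y^{-1}],\quad m_\nu\ne0 .$$
Choose $\varsigma=|t|_{v_0}^{b/a}$ in this subinterval such that each nonzero $m_l$ has a single dominant monomial for $|y|=\varsigma$. This defines $w$. There is a $\gamma<1$ such that on the annulus $\gamma\le|w|\le\gamma^{-1}$ the same monomials dominate and all nonconstant monomials have value less than $\gamma^{2\nu}$. There we have $\max|m_l|=1$.

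Set $W=w+w^{-1}$, $\lambda=W/(w-w^{-1})$ and $g=(w-w^{-1})^{-N}$. Below, $c_N,C_N$ denote positive real constants. We claim that
\begin{equation}\label{hank}
\sum_{i,l}m_im_l\,\theta^{i+l}g\ \ge\ c_NW^{-2\nu}g\sum_lm_l^2\lambda^{2l},\qquad(\theta^jg)^2\le C_Ng^2\lambda^{2j}\quad(j\le2\nu).
\end{equation}
Since $\theta=aw\,d/dw$, it suffices to check this for real numbers $m_l$ and, by symmetry, for real $w>1$. The second estimate is elementary. For the first, expand $g=\sum_j\beta_jw^{-N-2j}$, where $\beta_j>0$. The left side equals
$$\sum_j\beta_jw^{-N-2j}\Big(\sum_lm_l(-aN-2aj)^l\Big)^2 .$$
Away from $w=1$, the terms with $j\le\nu$ give the estimate. As $w\to1$, the matrix $(g^{-1}\lambda^{-i-l}\theta^{i+l}g)$ tends to the positive definite matrix $((-a)^{i+l}\Gamma(N+i+l)/\Gamma(N))$. This proves (\ref{hank}).

For $\alpha\in Y(v_0)$ and $u\in K$, let $|u|_\alpha\in[0,\infty]$ be the infimum of all $|t|_{v_0}^{j/i}$, $i\ge1$, such that $u^{2i}\le t^{2j}$ at $\alpha$. Suppose $\gamma\le|w|_\alpha\le\gamma^{-1}$. The element $M^2g$ differs from the left side of (\ref{hank}) by terms $m_i(\theta^jm_l)\theta^{i+l-j}g$ with $j\ge1$. These are infinitesimal compared with the right side. If $|\lambda|_\alpha>1$, this holds because $W$ is finite and $(\theta^jm_l)^2\le C_Nm_l^2$. If $|\lambda|_\alpha=1$, it holds because $|\theta^jm_l|_\alpha<\gamma^{2\nu}$. Thus at $\alpha$ we have
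\begin{equation}\label{msq}
M^2g\ge\tfrac12c_NW^{-2\nu-N}\sum m_l^2 .
\end{equation}

Let $\cR$ be the integral closure of $k[y,y^{-1}]$ in $K$. It is stable under $\delta$ and contains $f$, $h^{\pm1}$ and the $c_l$. Each of its elements is bounded in modulus by a $k$-multiple of a power of $W$. The bracket in (\ref{cut}) is a fixed $\cR$-linear combination of the $\theta^jF_N$, $j\ge1$. So it is bounded in modulus by $C_Nh_1W^{-N}$, with a fixed $h_1\in\cR$. For a square $\kappa\in k$ put
$$b_N=\kappa L_1(y^eMg),\qquad\Delta_N=h^{-1}\big(\kappa y^{2e}M^2g-C_Nh_1W^{-N}\big).$$
Then $Lb_N=\kappa y^{2e}M^2g$, and the last assertion of the lemma is clear. It remains to show that $\Delta_N\ge-\epsilon_N$.

By (\ref{msq}), a choice of $\kappa$ with $|\kappa|_{v_0}$ large, independent of $N$, makes $\Delta_N\ge0$ on the part of $Y(v_0)$ in the annulus. On the rest of $Y(v_0)$ we have $|\Delta_N|_\alpha=O(\gamma^N)$ uniformly. Hence $\Delta_N\ge-t^{l(N)}$ on $Y(v_0)$, where $l(N)\to\infty$. By (Y), this holds wherever $\eta_N^2\le1$, for some $\eta_N\in k$ with $|\eta_N|_{v_0}<1$.

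For large $N$, all real poles of $\Delta_N$ lie over $w=1$. There $m_\nu$ does not vanish, and the positive term $m_\nu^2\theta^{2\nu}g$ dominates. It follows that $\Delta_N\ge-\kappa_N$ for some $\kappa_N\in\sq(k)$. Otherwise compactness would give an ordering at which $\Delta_N$ lies below $k$, and the convex hull of $k$ would define a pole at which $\Delta_N$ is negative. Now take $\epsilon_N=t^{l(N)}+\kappa_N\eta_N^{2j}$ with $j=j(N)$ large. \qed

\noindent{\bf Proof of Proposition \ref{P1}.} (i) First let $k=\dR$, and let $X$ be the compact curve of real primes. Let $Z\subseteq X$ be a finite set containing $v_1$ and the real zeros and poles of $h$, $dx$ and the nonzero $c_l$. By Lemma \ref{Lloc}(i) and strong approximation, there is an $f_0$ without poles on $X\setminus Z$ such that $Lf_0\ge2h$ near each point of $Z$. At $v_1$ we take $f_0$ close to $3f_1$.

For $\xi\in X\setminus Z$ choose $w\in K$ which vanishes on $Z$ and whose only real pole is a simple pole at $\xi$. After scaling, $\{w^2\ge1/4\}$ is a small interval around $\xi$ on which $w'\ne0$. On this interval
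$$Lw^N=c_n(w')^nw^{N-n}\big(N^n+O(N^{n-1})\big).$$
So for a suitable sign and large $N\equiv n$ mod $2$, $L(\pm w^N)$ is positive there and tends uniformly to $+\infty$ on $\{w^2>4\}$. Outside the interval, $h^{-1}Lw^N\to0$ uniformly. Finitely many sets $\{w^2>4\}$ cover the closure of $\{Lf_0<2h\}$. Adding the corresponding functions $\pm w^N$ to $f_0$ gives $f$.

Now let $k\ne\dR$, and fix a real valuation $v_0$ of $k$. Let $\alpha\in Y(v_0)$ and $v=v_\alpha$. Lemma \ref{Lloc}, with a constant factor in case (ii), gives $f_v$ with $Lf_v\ge h$ near $v$. For $v=v_1$ we take $f_v=f_1$. Thus $Lf_v\ge h$ wherever $y\le1$, for an adapted $y$ which has a pole at $v_1$ if $v\ne v_1$. Apply Lemma \ref{Lcut}. Where $y\ge1$, we have $F_N\le t^{bN}y^{-aN}$. Hence $F_N(Lf_v-h)\ge-\kappa t^{bN}h$ at all orderings, for a fixed $\kappa\in k$ and large $N$. For large $N$, the function $u=F_Nf_v+b_N$ therefore satisfies
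$$Lu\ge(F_N-\eta)h,\qquad\eta\in k,\quad|\eta|_{v_0}<1,\qquad|u|_{v_1}\le|f_1|_{v_1}.$$
Here $F_N\ge0$, and $F_N\ge1/2$ on the neighbourhood $\{w\le1\}$ of $\alpha$. Sum over a finite cover of $Y(v_0)$. By (Y), the sum of the $F_N$ is at least $\frac12-\eta_0^2$ at all orderings, where $\eta_0\in k$, $|\eta_0|_{v_0}<1$. After multiplying by $4$ and renaming, we get $Lu\ge(1-\eta^2)h$ with $|\eta|_{v_0}<1$.

As $v_0$ varies, finitely many of the sets $\{\eta_j^2\le1/4\}$ cover the orderings of $k$. For large $N$, the sum $\sum(1+\eta_j^2)^{-N}(1-\eta_j^2)$ exceeds a positive real number. So a real multiple of $\sum(1+\eta_j^2)^{-N}u_j$ is the required $f$.

(ii) Let $H\le0$ wherever $y\le1$, with $|y|_v<1$. Suppose first that $v$ is a prime with uniformizer $s$. Take $f_1$ from Lemma \ref{Lloc}(i) with $N$ large. Let $h=(1+H^2)y^l$, where $l\ge0$ is least such that $|h|<|s|^{2N}$. Then $h\ge H$, and $Lf_1\ge h$ near $v$. The function $f$ from (i) satisfies $|Lf|\ge|h|\ge|y||s|^{2N}$ and $|f^{(j)}|^2=O(|s|^{4N})$.

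If $v$ is not a prime, choose $f_0$ with $Lf_0\ge1+H^2$. Make $y$ adapted, and apply Lemma \ref{Lcut} to $f_0$ with $h=1$. For a nonzero square $\kappa\in k$ put
$$f=(1-F_N)f_0+b_N+(\epsilon_N+t^{bN}+\kappa)f_0 .$$
Then $Lf\ge(1-F_N+t^{bN}+\kappa)Lf_0$. Since $F_N\le t^{bN}$ where $y\ge1$, we get $Lf\ge H$ and $Lf\ge\kappa$. In particular, $|Lf|\ge|\kappa|$. As $N\to\infty$, $f^{(j)}$ tends to $\kappa f_0^{(j)}$ at $v$. So it suffices to take $|\kappa|$ small and then $N$ large. \qed

\section{The $*$-Algebra of Bounded Elements}\label{S4}

Let $\cB=\cB(D)$ be the set of $z\in D$ such that $z^*z\le n$ for some $n\in\dN$. It is a $*$-algebra (\cite{S1}, \cite{Ci}). If $\sum z_j^*z_j\in\cB$, then all $z_j\in\cB$. Hence $\cB$ is algebraically bounded in the sense of \cite{S1}. The entries of a hermitean projection are bounded, so
\begin{equation}\label{proj}
z_i\Big(\sum_jz_j^*z_j\Big)^{-1}z_l^*\in\cB\qquad\text{for }z_j\in D,\text{ not all zero.}
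\end{equation}
In particular, $(1+z^*z)^{-1}$ and $z(1+z^*z)^{-1}$ lie in $\cB$. These facts hold in every complex $*$-skew field in which $-1$ is not a sum of hermitean squares.

The aim of this section is to prove the following criterion. Its hypothesis concerns a single valuation, while its conclusion is an identity in $D$.

\begin{thp}\label{P2}
Let $v$ be a real valuation of $K$, and let $z\in D$ have negative degree in $p$. Assume that $\|z\|<|s|^2$ if $v$ is a prime with uniformizer $s$. Otherwise assume that $\rho=\infty$ or $\|z\|<1$. Then $z^*z\le C+g$ for some $C\in\dN$ and some $g\in\sq(K)$ with $|g|_v<1$.
\end{thp}

Let $a\in P$ be a monic right denominator of $z$, of degree $m\ge1$. Let $U$ be the column with entries $U_j=p^ja^{-1}$, $0\le j<m$, and let $V$ be their left $K(\im)$-span. Then $z\in V$. For $u\in V$ write
$$pu=\ell(u)+\nabla u,\qquad\ell(u)\in K(\im),\quad\nabla u\in V .$$
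The map $\ell$ is linear, and $\nabla(fu)=f\nabla u-\im f'u$. Let $V_\Omega$ be the left $\Omega$-span of $V$. The next lemma is a partial fraction decomposition. Its first step is the classical splitting argument for differential modules (cf.\ \cite{Ke}).

\begin{thl}\label{Lpf}
If $\rho<\infty$, then $V_\Omega$ is a direct sum of $\nabla$-stable subspaces $V_r$, indexed by finitely many $r\in K^a$ at mutual distances greater than $\rho$, such that for $u_r\in V_r$
$$\Big\|\sum u_r\Big\|=\max\|u_r\|<\infty,\qquad\|(\nabla-r)u_r\|\le\rho\|u_r\|,\qquad|\ell(u_r)|\le\rho\|u_r\|.$$
In every Gauss norm with $|p-r|>\rho$ we have
\begin{equation}\label{ser}
u_r=\sum_{j\ge0}(p-r)^{-j-1}\ell\big((\nabla-r)^ju_r\big).
\end{equation}
\end{thl}
\pf We first split $V_\Omega$ into summands on which some $\nabla-r$ has a matrix with entries of value at most $\rho$. Take a cyclic vector $u$. For a suitable $r$, its equation is $(\nabla-r)^mu+\sum_{j\le m-2}b_j(\nabla-r)^ju=0$. If all $b_j$ vanish, rescaling the cyclic basis suffices. Otherwise choose $e\in\Omega$ with $|e|=\max|b_j|^{1/(m-j)}$. In the basis $e^{-j}(\nabla-r)^ju$, the matrix of $\nabla-r$ is $e$ times an integral companion matrix, up to entries of value at most $\rho$. If $|e|\le\rho$, we are done.

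If $|e|>\rho$, the reduced companion matrix has trace zero and is not nilpotent, so it has two distinct eigenvalues. After an integral change of basis it consists of two blocks with disjoint spectra. Let $N_1,N_2$ be lifts of these blocks. The condition for a graph over the first block to be $\nabla$-stable has the form $N_2X-XN_1=\im e^{-1}X'+\Psi(X)$, where $\Psi$ is a quadratic expression with coefficients of value less than $1$. The contraction principle solves it. The same applies to the second block. So the module splits, and we use induction on $m$. Finally, we combine summands with $|r-r'|\le\rho$.

For $u\in V_r$, the coordinates of $(\nabla-r)^ju$ are $O(\rho^j)$. Hence
$$\nu(u)=\sup_j|\ell((\nabla-r)^ju)|\rho^{-j-1}$$
is finite, and iteration of $u=(p-r)^{-1}(\ell(u)+(\nabla-r)u)$ gives (\ref{ser}). Letting $\beta$ decrease to $\rho$ in $|u|_{r,\beta}$, we get $|u|_{r,\rho}=\nu(u)$. For $|r'-r|>\rho$, (\ref{ser}) gives $|u|_{r',\rho}\le\nu(u)\rho/|r'-r|$. Therefore $\|\sum u_r\|=\max\nu(u_r)$, and the assertions follow. \qed

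Put $V^*=\{u^*:u\in V\}$. On $\cT=V^*\otimes_{K(\im)}V$ define
\begin{gather*}
\partial(u^*\otimes u')=\im\big(u^*\otimes\nabla u'-(\nabla u)^*\otimes u'\big),\\
\mu(u^*\otimes u')=u^*u',\qquad\lambda(u^*\otimes u')=\im\,\ell(u)^*u',
\end{gather*}
for $u,u'\in V$. Then $\partial$ is a connection which preserves the $K$-space $\cT_h$ of hermitean tensors. Since $(pu)^*u'=u^*(pu')$, we have
\begin{equation}\label{ibp}
\mu(\partial G)=\lambda(G)+\lambda(G)^*,\qquad G\in\cT_h .
\end{equation}
Let $Q\in\cT_h$. As $\cT_h$ has finite dimension, there is a nonzero $L=\sum c_l\delta^l\in K[\delta]$ with $\sum(-1)^l\partial^l(c_lQ)=0$. Lagrange's identity gives, for all $f\in K$,
\begin{equation}\label{lag}
(Lf)Q=\partial G_f,\qquad G_f=\sum_{0\le j<l}(-1)^jf^{(l-1-j)}\partial^j(c_lQ).
\end{equation}
We shall also use the Cauchy--Schwarz inequality $(dU)^*(dU)\le U^*(dd^*)U$ for a row $d$ over $K(\im)$.

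\begin{thl}\label{Lq}
Suppose $\rho<\infty$. Put $\gamma=|s|^{-2}$ if $v$ is a prime, and let $\gamma>1$ be arbitrary otherwise. For $u\in V$ and $\varepsilon>0$ there are $u_1\in V$ and $g\in\sq(K)$ with
$$u^*u\le u_1+u_1^*+U^*gU,\qquad\|u_1\|\le\gamma\|u\|^2,\qquad|g|<\varepsilon .$$
\end{thl}
\pf Let $\hat K$ be the completion of $K$. Since $v$ is real, there is an isometric automorphism $\iota$ of $\Omega/\hat K$ with $\iota(\im)=-\im$. With the tensor norm, $\cT_h\otimes_K\Omega$ is the orthogonal sum of the spaces $\iota(V_r)\otimes V_{r'}$. We have $\|\lambda\|\le\rho$, and on each summand $\|\partial-\im(r'-\iota r)\|\le\rho$. Call a summand \emph{slow} if $|r'-\iota r|\le\rho$. There $\|\partial\|\le\rho$. On the other summands $\partial$ is bijective, and $\|\partial^{-1}\|\le1/\rho$.

Suppose $v$ is not a prime. Apply (\ref{lag}) to $Q=u^*\otimes u$, and take $f$ from Lemma \ref{Lloc}(ii). Then $\|G_f\|\le|L||f|\|u\|^2/\rho$. On slow summands this follows from the formula for $G_f$, and on the others from $\partial G_f=(Lf)Q$. Write $Lf-1=\sigma(1+\eta)$ with $|\eta|<1$. Then $Lf\ge1-\sigma\eta^{2N}$ for all $N\ge1$. By (\ref{ibp}), $u_1=\lambda(G_f)$ has the required properties.

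Now let $v$ be a prime, so that $\hat K=k'((s))$. Choose each $r$ to be $s'$ times a Puiseux polynomial with exponents less than $-1$. The space $V_r$ is characterized by $\|(\nabla-r)^ju\|=O(\rho^j)$. Hence the operator $\Theta$ which equals $\im(s/s')(\nabla-r)$ on $V_r$ is Galois invariant, and so acts on the completion $\hat V$ of $V$. It is $k'(\im)$-linear, has norm at most $1$, and satisfies $\Theta s=s(\Theta+1)$.

Call a vector \emph{primary} if it is killed by a power of $\Psi(\Theta)$, for an irreducible polynomial $\Psi$ over $k'(\im)$. Let $\Lambda\subseteq\hat V$ be the ball of radius $\|u\|$. Each $\Psi(\Theta)$ is invertible on $s^N\Lambda$ for large $N$. Hence primary vectors of the finite dimensional spaces $\Lambda/s^j\Lambda$ lift to primary vectors of $\Lambda$. So $u$ is a limit of finite sums of primary vectors of $\Lambda$.

Let $e\in\Lambda$ be primary and $Q=e^*\otimes e$. On slow summands we have $r'=\iota r$, and $\vartheta=(s/s')\partial$ acts as the sum of $\Theta$ on the two factors. So the slow part of $Q$ is killed by a polynomial in $\vartheta$ over $k'$ whose roots are sums of two $k'$-conjugates of a root of $\Psi$. Taking normalized traces to $k'$ shows that at most one of these sums is rational. We can therefore choose $\sigma=\kappa s^{l-1}s'$, with $\kappa\in k'$ and $l\in\dZ$, such that $-l$ is not a root and either $\sigma\sim2$ or $\sigma\sim s^{-2}$. Then $\sigma-1$ is a square in $\hat K$.

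Put $G=\kappa s^l(\vartheta+l)^{-1}Q$ on slow summands, where the inverse is a polynomial in $\vartheta$ over $k'$. Put $G=\partial^{-1}(\sigma Q)$ on the others. Then $G$ is Galois invariant, so it lies in $\cT_h\otimes\hat K$. It satisfies $\partial G=\sigma Q$ and $\|G\|\le\gamma\|u\|^2/\rho$.

Summing over primary vectors and using the Cauchy--Schwarz inequality, we get a $G$ with the same bound such that $\partial G-u^*\otimes u$ is a sum of tensors $e^*\otimes e$, up to an arbitrarily small error. By density, we may take all these data over $K$. A hermitean error matrix $(E_{ij})$ is dominated by the scalar $g=h^2+h^{-2}\sum E_{ij}^*E_{ij}$ for any $h\in K^\times$, and this can be made small. Now apply (\ref{ibp}). \qed

\noindent{\bf Proof of Proposition \ref{P2}.} Let $L$, of order $n$, belong to $Q=\sum U_j^*\otimes U_j$. By (\ref{ibp}) and (\ref{lag}),
\begin{equation}\label{key}
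U^*(Lf)U=d_fU+(d_fU)^*,\qquad f\in K,
\end{equation}
where the entries of the row $d_f$ are fixed linear combinations of $f,\dots,f^{(n-1)}$. We first show that
\begin{equation}\label{locest}
z^*z\le m+1+U^*HU\qquad\text{for some }H\in K\text{ with }H\le0\text{ near }v.
\end{equation}

Let $\rho<\infty$, and choose $\gamma$ such that $\gamma\|z\|<1$. We have $u_1+u_1^*\le\frac12+\frac12(2u_1)^*(2u_1)$, so Lemma \ref{Lq} can be iterated. The norms of the successive vectors tend to zero, and hence so do their coordinates. It follows that $z^*z\le1+U^*gU$ with $|g|$ arbitrarily small. The same holds for each $hU_j$, where $h\in K^\times$ is small and fixed. Adding these inequalities gives (\ref{locest}) with $H\sim-h^2$.

Let $\rho=\infty$. We have $z^*z\le U^*hU$ for some $h\in K$. Take a square $\kappa\in k$ with $|\kappa|>|h|$. By (\ref{key}), $\kappa U^*(Lf)U\le1+\kappa^2U^*(d_fd_f^*)U$. So (\ref{locest}) holds with $H=h+\kappa^2d_fd_f^*-\kappa Lf$, for $f$ as in Lemma \ref{Lloc}(ii).

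Now Proposition \ref{P1}(ii) gives an $f$ such that $\sigma=Lf$ satisfies $\sigma\ge0$, $\sigma\ge H$ and $|d_fd_f^*|<|\sigma|$. By (\ref{key}),
$$U^*\sigma U\le\tfrac12U^*\sigma U+2\sigma^{-1}d_fd_f^* .$$
Hence $z^*z\le m+1+g$ with $g=4\sigma^{-1}d_fd_f^*$. \qed

\section{Representations of the Bounded Elements}\label{S5}

Let $\omega$ be an irreducible $*$-representation of $\cB$ on a Hilbert space.

\begin{thl}\label{Lval}
There is a valuation of $D^a$, nontrivial on $D$, such that $|b|\le1$ for all $b\in\cB$, with equality whenever $\omega(b)\ne0$.
\end{thl}
\pf The function $g=(x+n\cot(n\arctan x))/(1+x^2)$ is rational, and
$$(p+\im g)^*(p+\im g)=p^2-(n^2-1)(1+x^2)^{-2}.$$
So $\tau_0=(1+x^2)^{-1}(p+\im)^{-1}$ satisfies $\tau_0^*\tau_0\le(n^2-1)^{-1}$ for all $n\ge2$. Thus $\tau_0\in\ker\omega$. For a real valuation with $\rho<\infty$ we have $\rho\ge1/|x|$ and $\|\tau_0\|\le(\rho\max(1,|x|^2))^{-1}$. This is at most $1$, and at most $|s|$ at a prime with uniformizer $s$.

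If $k=\dR$, let $\tau=\tau_0$, and let $Y$ be the set of all orderings of $K$. Otherwise $\omega$ is scalar on the bounded elements of $k$ and so defines a real place of $k$. Let $v_0$ be its rank one coarsening and $Y=Y(v_0)$. Put $\tau=t\tau_0$, with a bounded $t\in k$ such that $0<|t|_{v_0}<1$.

Let $\Gamma$ be the commutator subgroup of $(D^a)^\times$. Let $\Lambda$ be the ring generated by $\Gamma$, $\cB$ and the inverses of the elements of $\cB\setminus\ker\omega$. We claim that $\tau^{-1}\notin\Lambda$.

Assume the contrary, so that $\tau^{-4}\in\Lambda$. Factors in a product can be reordered modulo $\Gamma$, and $\ker\omega$ is a prime ideal. Clearing denominators therefore gives
$$b_0=\sum_jb_j\tau^4\gamma_j,\qquad b_0,b_j\in\cB,\quad\gamma_j\in\Gamma,\quad\omega(b_0)\ne0 .$$
Averaging over ${\rm Gal}(K^a/K(\im))$ yields $b_0=\sum b_j\tau z_j$, where $z_j\in D$ is $\tau^3$ times the mean of finitely many elements of $\Gamma$. Elements of $\Gamma$ have degree $0$ and have value $1$ in every Gauss norm. So Proposition \ref{P2} applies to each $z_j$ and each $v_\alpha$, $\alpha\in Y$. We obtain $g_\alpha\in\sq(K)$, infinitesimal at $\alpha$, such that $z_j(1+g_\alpha)^{-1}\in\cB$ for all $j$.

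A finite sum $\chi$ of elements $(1+g_\alpha)^{-1}$ satisfies $\chi\ge1/2$ on $Y$. If $k\ne\dR$, then (Y) gives $\chi+\eta^2(1+\eta^2)^{-1}\ge1/2$ in $K$, and $\omega$ kills the second summand. In both cases $\omega(\chi)$ is invertible. But $z_j\chi\in\cB$, so
$$\omega(b_0)\omega(\chi)=\sum\omega(b_j)\omega(\tau)\omega(z_j\chi)=0 .$$
This contradiction proves the claim.

We now use Chevalley's theorem in the following form \cite[Ch.~9]{Co}. If a subring of a skew field contains all multiplicative commutators and $\tau$ is a nonunit in it, there is a Krull valuation with abelian value group which is at most $1$ on the subring and less than $1$ at $\tau$. Apply this to $\Lambda$. For $a=\sum_{j\le m}a_jp^j\in K^a[p]$, taking $m$ commutators with $x$ shows that
$$|a_m||x|^{-m}\le|a|\le\max|a_j||p|^j .$$
So the value group is the convex hull of the group generated by $|K^\times|$ and $|p|$, which has finite rank. Hence there is a rank one coarsening, and it is nontrivial on $D$. \qed

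Fix this valuation, and let $\tilde D$ be the residue skew field of $D$.

\begin{thl}\label{Lres}
On $D$ we have $|z^*|=|z|$ and $|\sum z_j^*z_j|=\max|z_j|^2$. Reduction maps $\cB$ onto $\cB(\tilde D)$, and $\omega$ factors through an irreducible representation $\tilde\omega$ of $\cB(\tilde D)$.
\end{thl}
\pf By (\ref{proj}), $|z_i||z_l^*|\le|\sum z_j^*z_j|$. For the pair $z,z^*$ this gives $|z|\le|z^*|$, and both formulas follow. They imply that $\cB$ reduces into $\cB(\tilde D)$.

Conversely, let $\tilde z\in\cB(\tilde D)$. Lifting an identity gives $z^*z\le n+\eta$, with $\eta=\eta^*$ and $|\eta|<1$. Then $z(1+\eta^2)^{-1}$ is a bounded lift of $\tilde z$. The last assertion follows from Lemma \ref{Lval}. \qed

We restrict the valuation to $K^a$, where it may be trivial. Since $[p-r,f]=-\im f'$, we have $\rho\le|p-r|<\infty$ for all $r\in K^a$. Clearly $|a|\le|a|_{r,|p-r|}$ for $a\in K^a[p]$.

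\begin{thl}\label{Lcl}
If $|p-r|$ has a minimum $\beta$, attained at $r\in K^a$, then the valuation is $|\cdot|_{r,\beta}$. Otherwise, for each nonzero $a\in K^a[p]$ there are $r,a_0\in K^a$ such that $a\sim a_0$ in the Gauss norm $|\cdot|_{r,|p-r|}$.
\end{thl}
\pf In the first case we may assume that $r=0$. Let $a=\sum_{j\le m}a_jp^j$. If $\beta>\rho$, multiplication is commutative up to terms of smaller Gauss norm. So $a\sim a_m\prod(p-r_j)$ in this norm, and $|p-r_j|=\max(\beta,|r_j|)$ by minimality. If $\beta=\rho$, commutators with $x-e$, $e\in k^a$, show that $|\partial a/\partial p|\le|a|/\rho$. Let $j$ be the largest index which maximizes $|a_j|\rho^j$. Differentiating $j$ times gives $|a|\ge|a_j|\rho^j$.

In the second case, apply Lemma \ref{Lpf} to $a^{-1}$; its proof works for any nonconstant $a\in K^a[p]$. Choose $r_0$ such that $\beta=|p-r_0|$ is smaller than $|p-r|$ for each centre $r$ that occurs. Then $|r-r_0|>\beta>\rho$. By (\ref{ser}), $a^{-1}$ is a limit of polynomials in $|\cdot|_{r_0,\beta}$. So $ab\sim1$ for some polynomial $b$. This forces the constant term of $a$, expanded in $p-r_0$, to dominate. \qed

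\begin{thl}\label{Lpos}
Let $c\ne0$ be nonnegative at all orderings of $K$. There is a $b\in D$ such that $|b^*cb|=1$ and one of the following holds.\\
(i) $\tilde D$ is commutative, and the residue of $b^*cb$ lies in $\sq(\tilde D)$.\\
(ii) $\tilde D$ is the $*$-skew field attached to a pair $\tilde K/\tilde k$ as in Section \ref{S2}, where $\tilde k$ has smaller transcendence degree than $k$. The residue of $b^*cb$ is a differential operator which is nonnegative at all orderings of $\tilde K$.
\end{thl}
\pf Take $r$ and $\beta=|p-r|$ from Lemma \ref{Lcl}, with $a=c$ in the second case. We first reduce to $r=0$.

Let $E/K$ be a finite Galois extension containing $\im$ and $r$, and let $D_E$ be the skew field of $E[p]$. Distinct extensions of the valuation from $D$ to $D_E$ satisfy weak approximation. They are conjugate under ${\rm Gal}(E/K(\im))$, for otherwise the mean of the conjugates of a suitable element would be close to both $0$ and $1$. Since $|z^*|=|z|$ on $D$, the stabilizer of our valuation in ${\rm Gal}(E/K)$ contains an element which moves $\im$. Let $K_1$ be the fixed field of the stabilizer, and $D_1$ the skew field of $K_1(\im)[p]$.

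Then $D$ is dense in $D_1$. Indeed, approximate a given element at our valuation and $0$ at the other extensions, and take a rational multiple of the trace. So the two formulas of Lemma \ref{Lres} hold in $D_1$, and the residue skew field is unchanged. Averaging $r$ over the stabilizer moves it by at most $\beta$. Thus we may replace $K$ by $K_1$ and assume that $r\in K$. By (\ref{can}), we may then take $r=0$.

We need one observation. Suppose that $K$ lies in a real closed field $R^\sharp$, to which the valuation extends convexly, and let $R\subseteq R^\sharp$ be the real closure of $k$. Let $x_1\in R^\sharp$ be such that $(x_1-e)/(x-e)$ is a positive unit for all $e\in R$. Then every point between $x$ and $x_1$ induces the same ordering and valuation on $R(x)$ as $x$ does. The same then holds for the real closure of $R(x)$. By the mean value theorem,
\begin{equation}\label{mv}
|f(x_1)-f(x)|=|f'(x)||x_1-x|
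\end{equation}
for each Nash function $f$ over $R$ which is defined at $x$.

\smallskip
\emph{Case 1: $\beta>\rho$, or the type is (C).} Up to terms of smaller Gauss norm, multiplication is commutative. Together with Lemma \ref{Lcl}, this shows that $\tilde D$ is commutative. As $c=c^*$, we have $c\sim\sum c_jp^j$ in the Gauss norm, with $c_j\in K$. Give the commutative field $K(\xi)$ the Gauss valuation with $|\xi|=\beta$, and put $\Phi=\sum c_j\xi^j$.

Take any compatible ordering of $K(\xi)$, with real closure $R^\sharp$. Let $R_0\supseteq\dR$ be a lift of its residue field. In the operator $c$ over $R^\sharp$, substitute $x_1=x+u/\xi$ for the variable, and divide by the modulus of $\Phi$. For $|u|\le1$, (\ref{mv}) applies and shows that the coefficients are infinitesimally close to constants in $R_0(\im)$. By (N3) and (N2), the resulting symbol is nonnegative. Its value at $1$ is the sign of $\Phi$.

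So $\Phi$ is positive at all compatible orderings. Hence $g^2\Phi\sim\sum g_j^2$ for some nonzero $g,g_j\in K[\xi]$. In the second case of Lemma \ref{Lcl} we have $\Phi\sim c_0$, and we can take $g,g_j\in K$. Replacing $\xi$ by $p$ gives $g^*cg\sim\sum g_j^*g_j$. Put $b=gg_1^{-1}$, where $|g_1|$ is maximal.

\smallskip
\emph{Case 2: $\beta=\rho$, and the type is (A) or (B).} By (\ref{can}) we may assume that $x=s$. Choose $e\in K$ with $|e|=|c|$, and put $c_e=e^{-1/2}ce^{-1/2}$. This element lies in $P$ and has value $1$. Let $\alpha$ be a compatible ordering of $K$, with residue ordering $\tilde\alpha$. By (N1), ${\rm sign}_\alpha(e)\,c_e$ is nonnegative at $\alpha$.

In type (B) we have $\tilde D=\tilde K(\im)(\tilde\phi)$, where $\phi=xp+px$. This field is commutative, and $\tilde c_e=\Phi(\tilde\phi)$ for a polynomial $\Phi$ over $\tilde K$. Substitute $x_1=xu$, where $u$ runs through the positive units of $R_\alpha$. If $|f|\le1$, then $|f(x_1)-f(x)|<1$ by (\ref{mv}). So (N3) and (N2) show that ${\rm sign}_\alpha(e)\,\Phi\ge0$ on the real closure of $(\tilde K,\tilde\alpha)$.

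In type (A), $\tilde D$ is the skew field of $\tilde K(\im)[\tilde p]$, and $\tilde K$ is finite over $\tilde k(\tilde x)$. The valuation is nontrivial on $k$, since otherwise it would be trivial on $D$. So the transcendence degree drops. Let $R\subseteq R_\alpha$ be the real closure of $k$, and let $R_0\supseteq\dR$ be a lift of its residue field. The real closure of $R_0(x)$ maps isomorphically onto the residue field of $R_\alpha$. In this way $\tilde c_e$ becomes an operator $c_0$ over $R_0$. At $x$, the coefficients of $c_e-c_0$ are bounded by an element of $R$ of value less than $1$. The same bound then holds on an interval over $R$ around $x$. As $\tilde x$ is transcendental, it lies strictly between the residues of the endpoints, which may be infinite. By (N3), ${\rm sign}_\alpha(e)\,\tilde c_e$ is nonnegative at $\tilde\alpha$.

In both types, $\tilde c_e\ne0$ implies that ${\rm sign}_\alpha(e)$ depends only on $\tilde\alpha$. By the Baer--Krull theorem, $|e|$ is a square in $|K^\times|$. So we can choose $e=b^{-2}$ with $b\in K$. Every ordering of $\tilde K$ is of the form $\tilde\alpha$. Hence (i) holds in type (B), and (ii) holds in type (A). \qed

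\section{Proofs of the Theorems}\label{S6}

A \emph{place} of $D$ consists of a $*$-subalgebra $\cO\supseteq\cB$, containing $z$ or $z^{-1}$ for each $z\ne0$, and a $*$-homomorphism $\cO\to\dC$ whose kernel is the set of nonunits. A \emph{positive unit} is a hermitean element of $\cO$ with positive image. If $\sigma=\sum z_j^*z_j\ne0$, we can number the terms such that $z_jz_1^{-1}\in\cO$ for all $j$. Then $(z_1^{-1})^*\sigma z_1^{-1}$ is a positive unit.

\medskip\noindent{\bf Proof of Theorem \ref{T3}.} By induction on the transcendence degree of $k$, we prove the theorem together with the following statement:

\smallskip\noindent
\emph{Each irreducible $*$-representation of $\cB$ is the restriction of a place.}

\smallskip
This statement is true for a commutative field. There $\omega$ is a character, and we take for $\cO$ the localization at its kernel. With $b=(1+z^*z)^{-1}$, one of the fractions $z=zb/b$ and $z^{-1}=z^*b/(1-b)$ lies in $\cO$.

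Let $c\ne0$ satisfy the hypothesis, and let $\omega$ be irreducible. Form $\tilde D$ and $\tilde\omega$ as in Section \ref{S5}. By Lemma \ref{Lpos} and the induction hypothesis, $\tilde\omega$ comes from a place of $\tilde D$, and some $b^*cb$ has a nonzero residue in $\sq(\tilde D)$. For $k=\dR$ only case (i) of that lemma occurs. The preimage $\cO_\omega$ of this place is a place of $D$ which extends $\omega$. This proves the statement. By the remark above, it also gives a $b_\omega\in D^\times$ such that $y_\omega=b_\omega c^{-1}b_\omega^*$ is a positive unit of $\cO_\omega$.

The characters of $\cB$ form a compact space. A hermitean element $y$ is a positive unit of $\cO_\omega$ if and only if $\omega(y(1+y^2)^{-1})>0$, and this condition is open. So there are $b_1,\dots,b_l$ such that for each $\omega$ one of the elements $y_j=b_jc^{-1}b_j^*$ is a positive unit. Let $u$ be the column with entries $u_j=(1+y_j^2)^{-1}b_j$, and put
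$$T=uc^{-1}u^*+1-u(u^*u)^{-1}u^*\in M_l(D).$$

Fix $\omega$, let $y_i$ be a positive unit, and write $u=zb_i$. Then
$$z_jy_iz_j^*=y_j(1+y_j^2)^{-2}\in\cB .$$
This forces $z_j\in\cO_\omega$, since otherwise $z_j^{-1}$ and hence $y_i$ would be nonunits. Moreover, $z_i=(1+y_i^2)^{-1}$ is a unit. Thus $T=zy_iz^*+1-z(z^*z)^{-1}z^*$ lies in $M_l(\cO_\omega)$ and has a positive definite image.

Consequently, $T_1=T(1+T^2)^{-1}\in M_l(\cB)$ is positive definite in every irreducible representation of $M_l(\cB)$. The unit is an internal point of $\sq(M_l(\cB))$. If $T_1$ were not in this cone, separation as in \cite{S1}, \cite{S2} would give a state, and hence a pure state, which is nonpositive at $T_1$. Its GNS representation is irreducible, so this is impossible. Hence $T=(T-\im)T_1(T+\im)$ is a sum of hermitean squares. So is $u^*Tu=(u^*u)c^{-1}(u^*u)$. Therefore $c^{-1}$ and $c=cc^{-1}c$ lie in $\sq(D)$. \qed

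In both remaining proofs, $s$ is a common right denominator of the fractions in the sum of squares.

\medskip\noindent{\bf Proof of Theorem \ref{T2}.} Let $k=\dR(y)(\sqrt{f_1},\dots,\sqrt{f_r})$. If $k$ is not formally real, then $-1$ lies in the preordering of $\dR(y)$ generated by the $f_j$, and the assertion follows from $4c=(c+1)^2-(c-1)^2$. Otherwise put $K=k(x)$. At each ordering of $K$, the operator $c$ belongs to the extension of the nonnegative family $\{c(\lambda):f_j(\lambda)\ge0\text{ for all }j\}$. By Theorem \ref{T3}, $c=\sum z_i^*z_i$. Expand the $z_i$ in a basis of $k/\dR(y)$ consisting of products of the $\sqrt{f_j}$, and compare the coefficients of $1$. \qed

\noindent{\bf Proof of Theorem \ref{T1}.} We identify the skew field of $\cE(\g)$ with some $D$ and check the hypothesis of Theorem \ref{T3}. An abelian summand only adds central variables which take all real values, so we omit it.

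(a) The space $\im\g$ has a basis
$$x,\qquad xp+px,\qquad pxp+yx^{-1}.$$
Conversely, these formulas can be solved for $x$, $p$ and the central element $y$. They identify the skew field of $\cE(\g)$ with $D$, for $k=\dR(y)$ and $K=k(x)$. For each real $y$, the action on the test functions of either half-line is a subrepresentation of some $dU$. For $y=\nu^2$, $\nu\ge0$, the functions $x^\nu e^{-x}L_j^{2\nu}(2x)$ span a unitary lowest weight module in $L^2(0,\infty)$ (cf.\ \cite{Ko}). Test functions are smooth vectors, since they lie in the domain of all powers of the compact generator. The negative half-line carries the corresponding highest weight module. For $y=-\nu^2<0$, take the Fourier transform of the spherical principal series on $L^2(\dR)$. It is given by $x$, $xp+px-2\nu$ and $pxp-2\nu p$, and the gauge transformation $p\mapsto p+\nu/x$ yields the formulas above. So $c$ defines a nonnegative family on both half-lines.

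(b) For $A=0$ this is Artin's theorem. Otherwise let $K=\dR(\xi_1,\dots,\xi_n)$ be generated by the hermitean elements of the abelian ideal. The remaining hermitean generator $q$ acts on $K$ as $-\im$ times a linear vector field. By the assumption on $A$, its flow is a one-dimensional algebraic group. So there are algebraically independent rational first integrals $y_1,\dots,y_{n-1}$. Put $k=\dR(y)$, and choose $x\in K$ which is not a first integral. After rescaling $q$ as in (\ref{can}), the skew field of $\cE(\g)$ is $D$.

The representation induced from a character $\xi$ of $\dR^n$ acts on $L^2(\dR)$. There $q=-\im\,d/dt$, the $\xi_j$ are evaluated along the trajectory through $\xi$, and test functions are smooth vectors. So $c$ is nonnegative along all trajectories. Each ordering of $K$ lies on a Nash branch of the map $(y,x)$ over an open cylindrical cell. The fibres of this branch over $y$ are arcs of trajectories with coordinate $x$. Hence $c$ is nonnegative at this ordering.

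(c) In the order of the theorem, $\im\g$ has the following bases in $\cW[y,z^{\pm1}]$, where $z$ and the $y_j$ are central:
\begin{gather*}
x,\quad zp,\quad z,\quad(x^2\pm z^2p^2)/(2z)+y_1;\\
x,\quad zp,\quad z,\quad y_1x+y_2p+y_3,\quad zy_1,\quad y_2;\\
x,\quad zp,\quad z,\quad x^2/(2z)+y_1p+y_2,\quad y_1 .
\end{gather*}
Solving for $x$, $p$ and the $y_j$ gives $\cE(\g)[z^{-1}]\cong\cW[y,z^{\pm1}]$. For real $y$ and real $z\ne0$, these elements have degree at most two in $x,p$. They therefore integrate, through the Schr\"odinger and metaplectic representations, to a unitary representation for which Schwartz functions are smooth vectors. So $c$ defines a nonnegative family, and Theorem \ref{T3} applies with $k=\dR(y,z)$ and $K=k(x)$. \qed

\begin{thebibliography}{9999}

\bibitem[ACL]{ACL} Arnal, D., M. Cahen and J. Ludwig, {\it Lie groups whose coadjoint orbits are of dimension smaller or equal to two}, Lett. Math. Phys. {\bf 33} (1995), 183--186.

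\bibitem[BCR]{BCR} Bochnak, J., M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer-Verlag, Berlin, 1998.

\bibitem[Ci]{Ci} Cimpri\v{c}, J., {\it A representation theorem for Archimedean quadratic modules on $*$-rings}, Canad. Math. Bull. {\bf 52} (2009), 39--52.

\bibitem[Co]{Co} Cohn, P.M., {\it Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.

\bibitem[He]{He} Helton, J.W., {\it ``Positive'' noncommutative polynomials are sums of squares}, Ann. Math. {\bf 156} (2002), 675--694.

\bibitem[Ho]{Ho} Holland, S.S., Jr., {\it $*$-valuations and ordered $*$-fields}, Trans. Amer. Math. Soc. {\bf 262} (1980), 219--243.

\bibitem[Ke]{Ke} Kedlaya, K.S., {\it $p$-adic Differential Equations}, Cambridge University Press, 2010.

\bibitem[Ko]{Ko} Kostant, B., {\it On Laguerre polynomials, Bessel functions, Hankel transform and a series in the unitary dual of the simply-connected covering group of $Sl(2,\dR)$}, Represent. Theory {\bf 4} (2000), 181--224.

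\bibitem[N]{N} Nahas, J., {\it On the Positivstellensatz for enveloping algebras}, arXiv:1101.4526.

\bibitem[S1]{S1} Schm\"udgen, K., {\it A strict Positivstellensatz for the Weyl algebra}, Math. Ann. {\bf 331} (2005), 779--794.

\bibitem[S2]{S2} Schm\"udgen, K., {\it A strict Positivstellensatz for enveloping algebras}, Math. Z. {\bf 254} (2006), 641--653.

\bibitem[S3]{S3} Schm\"udgen, K., {\it Noncommutative real algebraic geometry -- some basic concepts and first ideas}, arXiv:0709.3170.

\bibitem[S4]{S4} Schm\"udgen, K., {\it Algebras of fractions and strict Positivstellens\"atze for $*$-algebras}, arXiv:0903.2708.

\bibitem[SS]{SS} Savchuk, Y. and K. Schm\"udgen, {\it Positivstellens\"atze for algebras of matrices}, arXiv:1004.1529.

\bibitem[V]{V} Vol\v{c}i\v{c}, J., {\it Hilbert's 17th problem in free skew fields}, arXiv:2101.02314.

\end{thebibliography}
\end{document}
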